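\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Selection of periodic orbits for a fixed discount and the boundary of the fat attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(x)=\ell x$ (mod 1), $0<\lambda<1$ and $A:S^1\to\mathbb R$. The graph of the solution of $b(x)=\max_{T(y)=x}\{\lambda b(y)+A(y)\}$ is the upper boundary of the attractor of $(x,s)\mapsto(T(x),\lambda s+A(x))$. Bam\'on, Kiwi, Rivera-Letelier and Urz\'ua conjectured that, for each $\lambda$ and a $C^1$ generic $A$, this boundary consists of finitely many pieces of unstable manifolds of periodic orbits. We prove the conjecture. It holds in $C^r$ for every $1\le r\le\infty$, on a set of potentials which is open, dense and prevalent.

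We deduce this from a theorem for H\"older potentials over any expanding map, in any dimension. Outside a set of codimension almost one in a finite dimensional family of perturbations, all optimal backward orbits converge to finitely many periodic orbits. For a prevalent potential, the exceptional values of $\lambda$ form a set of Hausdorff dimension zero.
\end{abstract}

\section{Introduction}

Let $T(x)=\ell x$ (mod 1) act on $S^1$, where $\ell\ge2$ is an integer. Fix $0<\lambda<1$ and a continuous potential $A:S^1\to\mathbb R$. The skew product
$$F(x,s)=(T(x),\lambda s+A(x))$$
has a global attractor, formed by the points which admit a bounded backward orbit. When $\lambda\ell>1$ it is known as the {\bf fat attractor} (see \cite{Ts}, \cite{BKRU} and \cite{LO}).

A {\bf path} from $x$ is a sequence $\gamma=(x_0,x_1,\dots)$ with $x_0=x$ and $T(x_{j+1})=x_j$. Put
$$S_{\lambda,A}(\gamma)=\sum_{j\ge1}\lambda^{j-1}A(x_j),\qquad b_{\lambda,A}(x)=\max\{S_{\lambda,A}(\gamma):x_0=x\}.$$
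The attractor is the set of points $(x_0,S_{\lambda,A}(\gamma))$, so its upper boundary is the graph of $b=b_{\lambda,A}$. This function is the {\bf $\lambda$-calibrated subaction}, that is, the solution of
\begin{equation}\label{bellman}
b(x)=\max_{T(y)=x}\{\lambda b(y)+A(y)\}.
\end{equation}
A path with $S_{\lambda,A}(\gamma)=b(x_0)$ is a {\bf realizer}. The {\bf unstable manifold} of a periodic orbit of $F$ is the set of points having a backward orbit which converges to it.

The following conjecture is due to Bam\'on, Kiwi, Rivera-Letelier and Urz\'ua \cite{BKRU}. We use the formulation of \cite{LO}.

\medskip
{\bf Conjecture:} For each fixed $\lambda$ and a $C^1$ generic $A$, the upper boundary of the attractor is a finite union of pieces of unstable manifolds of periodic orbits of $F$.
\medskip

The closest earlier work is that of Lopes and Oliveira \cite{LO}. They obtain the conclusion for $C^2$ potentials under a twist condition and an additional combinatorial hypothesis, and they describe the boundary for generic $A$ when $\lambda$ is close to $1$.

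Much more is known without discount, where one asks if the invariant probability maximizing $\int A\,d\mu$ is periodic. This is generically true for Lipschitz and $C^1$ potentials (see \cite{Co} and \cite{HLMXZ}). It is prevalent for smooth potentials over analytic expanding circle maps \cite{GSZ}, and for Lipschitz potentials over subshifts of finite type \cite{HKL}. These theorems concern the limit $\lambda\to1$. For a fixed $\lambda$ the realizers need not approach the support of a maximizing probability, and arbitrarily many periodic orbits can be optimal in a robust way (see Example \ref{ex}).

A subset of a Banach or Fr\'echet space is {\bf prevalent} if it contains a Borel set all of whose translates have full measure for one compactly supported probability. Prevalent sets are dense, and a countable intersection of prevalent sets is prevalent \cite{HSY}.

Our first theorem settles the conjecture.

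\begin{theorem}\label{main}
Let $T(x)=\ell x$ (mod 1), $0<\lambda<1$ and $1\le r\le\infty$. There is an open, dense and prevalent set of potentials $A\in C^r(S^1)$ with the following property. The circle is a finite union of closed arcs, over each of which the graph of $b_{\lambda,A}$ is a $C^r$ piece of the unstable manifold of a periodic orbit of $F$.
\end{theorem}

Replacing $A$ by $-A$ gives the same result for the lower boundary.

\medskip

The main step does not depend on the circle. Let $(X,d)$ be a compact metric space. We call a continuous surjection $T:X\to X$ {\bf expanding} if there are $\rho>0$ and $0<\theta<1$ such that:
\begin{itemize}
\item[(E1)] if $d(y,y')\le\rho$, then $d(y,y')\le\theta\,d(Ty,Ty')$;
\item[(E2)] if $d(Ty,x')\le\rho$, then some $y'\in T^{-1}(x')$ has $d(y,y')\le\theta\,d(Ty,x')$.
\end{itemize}
This covers one-sided subshifts of finite type and, in an adapted metric, expanding maps of compact manifolds. Paths, realizers, $b$ and $F$ are defined as before. Set
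\begin{align*}
R(y)&=b(Ty)-\lambda b(y)-A(y)\ge0,\\
K(\lambda,A)&=\{y\in X:R(T^jy)=0\text{ for all }j\ge0\}.
\end{align*}
All realizers accumulate on $K(\lambda,A)$. When this set is finite, the graph of $b$ lies in the unstable manifolds of finitely many periodic orbits (see Lemma \ref{finite} and Remark 1).

From now on $J=[\lambda_-,\lambda_+]\subset(0,1)$. We allow $J$ to be a point, so $\dim J$ is $0$ or $1$. We write $C^\alpha(X)$, $0<\alpha\le1$, for the space of $\alpha$-H\"older functions. Here $\alpha=1$ means Lipschitz.

\begin{theorem}\label{general}
Let $T$ be expanding, let $0<\varepsilon<1$, and let $\mathcal D\subset C^\alpha(X)$ be a linear subspace which is dense in $C(X)$. There is a finite dimensional subspace $E\subset\mathcal D$ such that, for every $A_0\in C^\alpha(X)$, the set
$$\{(\lambda,\xi)\in J\times E:K(\lambda,A_0+\xi)\text{ is infinite}\}$$
is closed and has Hausdorff dimension at most $\dim J+\dim E-1+\varepsilon$. Any finite dimensional subspace of $C^\alpha(X)$ containing $E$ has the same property.
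\end{theorem}

\begin{corollary}\label{cor}
Let $T$ be expanding. Let $\mathcal B$ be a Banach or Fr\'echet space which is continuously embedded in $C^\alpha(X)$ and dense in $C(X)$. Then:\newline
1. For each $\lambda$, the set $\{A\in\mathcal B:K(\lambda,A)\text{ is finite}\}$ is open and prevalent.\newline
2. For a prevalent $A\in\mathcal B$, the set $K(\lambda,A)$ is finite for all $\lambda\in(0,1)$ outside a relatively closed set of Hausdorff dimension zero.\newline
3. For a prevalent $A\in\mathcal B$, the set $K(\lambda,A)$ has box dimension zero for every $\lambda\in(0,1)$.
\end{corollary}

The corollary applies to H\"older, smooth and analytic potentials. Theorem \ref{nonlinear} extends the finiteness result to skew products which are not affine in the fibers.

\medskip

Our method comes from Iturriaga, Lopes and Mengue \cite{ILM}, who adapt ideas of \cite{DFIZ}. To a realizer $\gamma$ they attach a probability for which
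\begin{equation}\label{occupation}
\mu_\lambda^\gamma=(1-\lambda)\sum_{j\ge1}\lambda^{j-1}\delta_{x_j},\qquad b_{\lambda,A}(x_0)=\frac1{1-\lambda}\int A\,d\mu_\lambda^\gamma.
\end{equation}
By integrating other functions against it, they identify the subaction selected as $\lambda\to1$. We keep $\lambda$ fixed and integrate nearby potentials against the same probability. Different realizers give independent probabilities, because of their atoms. It follows that having $k+1$ such realizers at one point is a condition of codimension $k$ on $A$. We use this twice. With $k$ large, it shows that $K(\lambda,A)$ is typically contained in a set of small dimension. With $k=1$, it shows that typically no point of this small set has two optimal preimages.

Some other ingredients have predecessors. The set $K$, the criterion of injectivity of $T$ on $K$, and the use of low entropy as an intermediate step have undiscounted counterparts in \cite{GSZ}. Lemma \ref{ties} is a version with parameters of the classical estimate for singular sets of convex functions \cite{AAC}. Estimates of this kind were used in Mather theory in \cite{BC}. The relation between entropy and preimages in Lemma \ref{dimension} is known (see \cite{FFN}). Typical periodicity for piecewise contractions of an interval with freely varying break points is proved in \cite{NPR}. In our problem the break points depend on $A$ through the unknown function $b$.

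Section 2 studies realizers and their measures. Section 3 proves Theorem \ref{general} and Corollary \ref{cor}, and Section 4 proves Theorem \ref{main}.

\section{Realizers and their discounted measures}

Let $T$ be expanding. By (E1), distinct preimages of a point are at distance greater than $\rho$. Hence
\begin{equation}\label{separated}
y\ne y',\ T^ny=T^ny'\quad\Longrightarrow\quad d(T^jy,T^jy')>\rho\ \text{ for some }0\le j<n.
\end{equation}
The space of all paths is compact in the product topology.

Given a path from $x$ and a point $x'$ with $d(x,x')\le\rho$, (E2) yields a path from $x'$ with $d(x_j,x_j')\le\theta^jd(x,x')$. So $b$ is continuous. The series defining $S_{\lambda,A}$ also shows that $b$, and therefore $R$, depends continuously on $(\lambda,A)\in(0,1)\times C(X)$ in the uniform norm. For $A\in C^\alpha(X)$, $\lambda,\lambda'\in J$ and $d(x,x')\le\rho$ we get
\begin{equation}\label{holder}
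|b_{\lambda,A}(x)-b_{\lambda',A}(x')|\le\frac{\|A\|_{C^\alpha}}{(1-\lambda_+)^2}\,\big(|\lambda-\lambda'|+d(x,x')^\alpha\big).
\end{equation}

By (\ref{bellman}), every point has a preimage at which $R$ vanishes. For every path,
$$b(x_0)-S_{\lambda,A}(\gamma)=\sum_{j\ge1}\lambda^{j-1}R(x_j).$$
Thus $\gamma$ is a realizer if and only if $R(x_j)=0$ for all $j\ge1$, and any finite backward orbit with this property extends to a realizer. The set $K=K(\lambda,A)$ is compact and nonempty, and $T(K)=K$.

\begin{lemma}\label{finite}
The set $K$ is finite if and only if $T$ is injective on $K$. In that case let $\sigma=(T|_K)^{-1}$. There are $m\ge1$ and a neighborhood $\mathcal U$ of $(\lambda,A)$ in $(0,1)\times C(X)$ such that, for all $(\lambda',A')\in\mathcal U$:\newline
1. For each realizer of $(\lambda',A')$ there is $z\in K$ with $d(x_{m+j},\sigma^jz)\le\theta^j\rho$ for all $j\ge0$.\newline
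2. $K(\lambda',A')=K$.
\end{lemma}

\begin{proof}
A surjection of a finite set is injective. Conversely, suppose that $T|_K$ is injective, so that $\sigma$ is a homeomorphism of $K$. The set
$$Z=\{w\in T^{-1}(K):w\ne\sigma(Tw)\}$$
is compact, since $d(w,\sigma(Tw))>\rho$ on it. A zero of $R$ in $T^{-1}(K)$ belongs to $K$, so $R>0$ on $Z$. Choose $\eta>0$ and $0<\kappa\le\rho$ such that $R>\eta$ at all points within distance $\kappa$ of $Z$. Then
\begin{equation}\label{follow}
z\in K,\ \ d(Ty,z)\le\kappa,\ \ R(y)\le\eta\quad\Longrightarrow\quad d(y,\sigma z)\le\theta\,d(Ty,z).
\end{equation}
Indeed, (E2) gives $w\in T^{-1}(z)$ with $d(y,w)\le\theta\,d(Ty,z)$, and $w$ cannot be in $Z$.

In particular, $\sigma$ contracts by $\theta$ the distances in $K$ which are at most $\kappa$. Cover $K$ by $p$ subsets of diameter at most $\kappa$. Their images under $\sigma^j$ cover $K$ and have diameter at most $\theta^j\kappa$. Hence $K$ has at most $p$ points.

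\medskip

Proof of 1.: The compact sets $\{y:R(T^jy)\le\eta\text{ for }0\le j<m\}$ decrease to $K$ as $\eta\to0$ and $m\to\infty$. Reducing $\eta$ and taking $m$ large, we may suppose that this set is within distance $\kappa$ of $K$. Let $\mathcal U$ be a neighborhood on which the function $R'$ of $(\lambda',A')$ satisfies $\|R'-R\|_\infty\le\eta$. A realizer of $(\lambda',A')$ has $R(x_j)\le\eta$ for all $j\ge1$. So $d(x_m,z)\le\kappa$ for some $z\in K$, and we apply (\ref{follow}) repeatedly.

\medskip

Proof of 2.: For each $j$, a point $y\in K(\lambda',A')$ is the term $x_{m+j}$ of a realizer from $T^{m+j}y$. By item 1, $y\in K$. Conversely, given $z\in K$, take $y\in T^{-1}(z)$ with $R'(y)=0$. By (\ref{follow}), $y=\sigma z$. Thus $R'$ vanishes on $K$, and $K\subset K(\lambda',A')$.
\end{proof}

{\bf Remark 1:} If $R(y)=0$, then $F(y,b(y))=(Ty,b(Ty))$. So, when $K$ is finite, the points $(z,b(z))$ with $z\in K$ are periodic for $F$. For every realizer, $(x_j,b(x_j))$ is a backward orbit of $F$ converging to one of these periodic orbits. Since $m$ is uniform, the whole graph of $b$ lies in the image under $F^m$ of finitely many local unstable manifolds.

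\medskip

In view of Theorem \ref{nonlinear}, we let the discount vary along the path. For $l=(l_1,l_2,\dots)\in J^{\mathbb N}$ define
$$\nu^{\gamma,l}=\sum_{j\ge1}l_1\cdots l_{j-1}\,\delta_{x_j}.$$
This measure is weak* continuous in $(\gamma,l)$. For the constant sequence $l=\lambda$ it equals $\mu_\lambda^\gamma/(1-\lambda)$. In the next lemma each path may carry its own sequence $l$.

\begin{lemma}\label{independent}
Let $k,n\ge1$ and $M=k(n+1)+1$.\newline
1. Two paths from the same point with $x_1\ne x_1'$ have different measures.\newline
2. Among $M+1$ paths from the same point with pairwise distinct terms $x_n$, there are $k+1$ whose measures are linearly independent.
\end{lemma}

\begin{proof}
We use three facts. The map $T$ is injective on periodic points. The preimages of a nonperiodic point are nonperiodic. A path visits a nonperiodic point at most once.

\medskip

Proof of 1.: We may suppose that $x_1$ is not periodic. The first measure gives it mass $1$. The second path can visit $x_1$ only once, at a time $j\ge2$. So the second measure gives it mass at most $\lambda_+<1$.

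\medskip

Proof of 2.: At least $M$ of the paths have a nonperiodic term $x_n$. For each of these, let $e\in\{0,\dots,n\}$ be the first index for which $x_e$ is not periodic. We can choose $k+1$ paths with the same $e$.

Let $\gamma$ and $\gamma'$ be among the chosen paths, and suppose that $y=x_n=x'_j$. We claim that $j=n$. If $e=0$, this holds because $T^ny=T^jy=x_0$ and $x_0$ is not periodic. If $e\ge1$, the least $i$ for which $T^iy$ is periodic equals both $n-e+1$ and $j-e+1$. This proves the claim, and it follows that $\gamma=\gamma'$.

Therefore each chosen measure has an atom, at its own $x_n$, to which the other $k$ give no mass.
\end{proof}

Let $E\subset C(X)$ be finite dimensional, with a Euclidean inner product. Define $v^{\gamma,l}\in E$ by
$$\langle v^{\gamma,l},h\rangle=\int h\,d\nu^{\gamma,l},\qquad h\in E.$$
As in (\ref{occupation}), we have
\begin{equation}\label{affine}
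S_{\lambda,A+h}(\gamma)=S_{\lambda,A}(\gamma)+\langle v^{\gamma,\lambda},h\rangle.
\end{equation}

\begin{lemma}\label{probe}
Given $k$ and $n$, there is a finite dimensional $E\subset\mathcal D$ such that Lemma \ref{independent} holds with the vectors $v^{\gamma,l}$ in place of the measures. This remains true for every larger $E$.
\end{lemma}

\begin{proof}
By (\ref{separated}), the families of paths and sequences $l$ satisfying the hypothesis of item 2 form a compact space. Fix one such family, with independent measures $\nu_0,\dots,\nu_k$. Since $\mathcal D$ is dense in $C(X)$, there are $\phi_0,\dots,\phi_k\in\mathcal D$ with $\det\big(\int\phi_i\,d\nu_j\big)\ne0$. The same functions work for all nearby families. By compactness, finitely many functions work for all families.

Item 1 is treated in the same way, using a function $\phi\in\mathcal D$ with $\int\phi\,d\nu\ne\int\phi\,d\nu'$. Any $E$ containing all these functions has the required property.
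\end{proof}

\section{The size of the exceptional set}

Fix $A_0\in C^\alpha(X)$ and a subspace $E\subset C^\alpha(X)$ of finite dimension $N$. We denote Hausdorff dimension by $\dim_H$ and upper box dimension by $\dim_B$.

For $Y\subset X$ and $k\ge1$, let $\Sigma_k(Y)$ be the set of $(\lambda,\xi)\in J\times E$ for which $(\lambda,A_0+\xi)$ has $k+1$ realizers $\gamma_0,\dots,\gamma_k$, all from one point $x\in Y$, whose vectors $v_i=v^{\gamma_i,\lambda}$ are affinely independent.

\begin{lemma}\label{ties}
If $k\le N$, then
$$\dim_H\Sigma_k(Y)\le\dim J+N-k+\frac{\dim_BY}{\alpha}.$$
\end{lemma}

\begin{proof}
The tuples $t=(\lambda,\xi,x,\gamma_0,\dots,\gamma_k)$ in the definition form a separable metric space. So it suffices to bound the dimension of the set of $(\lambda,\xi)$ coming from a small neighborhood of a fixed tuple $t^*$.

Let $v_i^*$ be the vectors of $t^*$. Let $\pi$ be the orthogonal projection of $E$ onto the $k$-dimensional span of the differences $v_i^*-v_j^*$. There is $c>0$ such that
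$$\max_{i,j}\,\langle v_i^*-v_j^*,h\rangle\ge c\,|\pi h|\qquad\text{for all }h\in E.$$
Take a neighborhood of $t^*$ on which $|\xi-\xi^*|\le1$, $d(x,x^*)\le\rho/2$ and $|v_i-v_i^*|\le c/4$. Let $t$ and $t'$ belong to it, and write
$$h=\xi'-\xi,\qquad\Delta=|\lambda-\lambda'|+d(x,x')^\alpha,\qquad B(\lambda,\xi,x)=b_{\lambda,A_0+\xi}(x).$$
We test each of the two potentials on the realizers of the other. By (\ref{affine}), for all $i$ and $j$,
\begin{equation}\label{test}
\begin{aligned}
B(\lambda,\xi',x)&\ge B(\lambda,\xi,x)+\langle v_i,h\rangle,\\
B(\lambda',\xi,x')&\ge B(\lambda',\xi',x')-\langle v_j',h\rangle.
\end{aligned}
\end{equation}
Adding these inequalities and using (\ref{holder}), we obtain $\langle v_i-v_j',h\rangle\le C\Delta$, where $C$ depends only on the neighborhood. Hence $c|\pi h|\le C\Delta+\frac c2|h|$. Since $|h|\le|\pi h|+|h-\pi h|$, this gives
\begin{equation}\label{rigid}
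|h|\le\frac{2C}{c}\,\Delta+2\,|h-\pi h|.
\end{equation}

Let $s>\dim_BY$ and let $\delta$ be small. Cover $J$ by $O(\delta^{-\dim J})$ sets of diameter at most $\delta$. Cover the possible values of $\xi-\pi\xi$ by $O(\delta^{-(N-k)})$ sets of diameter at most $\delta$. Cover $Y$ by $O(\delta^{-s/\alpha})$ sets of diameter at most $\delta^{1/\alpha}$. By (\ref{rigid}), a choice of one set from each cover determines $(\lambda,\xi)$ up to an error $O(\delta)$. The dimension is therefore at most $\dim J+N-k+s/\alpha$.
\end{proof}

\begin{lemma}\label{dimension}
Let $Y\subset X$ be compact and nonempty, with $T(Y)\subset Y$. Suppose that each point has at most $M$ preimages under $T^n$ in $Y$. Then
$$\dim_BY\le\frac{\log M}{n\log(1/\theta)}.$$
\end{lemma}

\begin{proof}
By (E1),
\begin{equation}\label{bowen}
d(T^jy,T^jy')\le\rho\ \text{ for }0\le j\le m\quad\Longrightarrow\quad d(y,y')\le\theta^m\rho.
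\end{equation}
So a finite Borel partition $\mathcal P$ of $Y$ into sets of diameter at most $\rho$ is a one-sided generator. Put $\mathcal P_n=\bigvee_{j<n}T^{-j}\mathcal P$, and let $\mathcal F$ be the Borel $\sigma$-algebra of $Y$. For an invariant probability $\mu$ on $Y$, the formula for the entropy of a generator (see Chapter 4 of \cite{W}) gives
$$n\,h_\mu(T)=h_\mu(T^n)=H_\mu(\mathcal P_n\,|\,T^{-n}\mathcal F)\le\log M.$$
The inequality holds because the conditional measures are carried by the fibers of $T^n|_Y$, which have at most $M$ points.

By the variational principle (see Chapter 8 of \cite{W}), the topological entropy of $T|_Y$ is at most $h=\frac1n\log M$. Thus $Y$ has $(m+1,\rho)$-spanning sets with at most $e^{m(h+o(1))}$ points. By (\ref{bowen}), the closed balls of radius $\theta^m\rho$ around these points cover $Y$.
\end{proof}

The number of preimages of a point is bounded, so the case $Y=X$, $n=1$ shows that $\dim_BX<\infty$.

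\bigskip

\noindent\textbf{Proof of Theorem \ref{general}:}
The exceptional set is closed by Lemma \ref{finite}. Choose an integer $k$, and then an integer $n$, such that
\begin{equation}\label{choice}
k\ge2+\frac{\dim_BX}{\alpha},\qquad\frac{\log M}{n\log(1/\theta)}\le\alpha\varepsilon,\qquad\text{where }M=k(n+1)+1.
\end{equation}
Let $E$ be given by Lemma \ref{probe}, or be any larger finite dimensional subspace of $C^\alpha(X)$. This choice does not depend on $A_0$, and we may assume $N\ge k$. By Lemma \ref{ties},
\begin{equation}\label{many}
\dim_H\Sigma_k(X)\le N-1.
\end{equation}

Fix $(\lambda,\xi)\notin\Sigma_k(X)$, and let $R$ be the function associated with $(\lambda,A_0+\xi)$. For $\eta\ge0$ consider the condition
\begin{equation}\label{few}
\#\{y\in T^{-n}(x):R(T^jy)\le\eta\text{ for }0\le j<n\}\le M\qquad\text{for all }x\in X.
\end{equation}
It holds for $\eta=0$. Otherwise, $M+1$ such points would extend to realizers from $x$, and Lemma \ref{probe} would put $(\lambda,\xi)$ in $\Sigma_k(X)$. It then holds for some $\eta>0$. Indeed, suppose that it fails along a sequence $\eta\to0$. We can pass to the limit in $M+1$ points, and these remain distinct by (\ref{separated}), contradicting the case $\eta=0$.

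For this $\eta>0$ define
$$Y=\{y\in X:R(T^jy)\le\eta\text{ for all }j\ge0\}.$$
By Lemma \ref{dimension} and (\ref{choice}), $\dim_BY\le\alpha\varepsilon$. Let $\mathcal V$ be a neighborhood of $(\lambda,\xi)$ in $J\times E$ on which $\|R'-R\|_\infty\le\eta$. For $(\lambda',\xi')\in\mathcal V$, the set $K'=K(\lambda',A_0+\xi')$ is contained in $Y$.

Suppose that $K'$ is infinite. By Lemma \ref{finite}, $T$ is not injective on $K'$. So there are two realizers from one point of $K'\subset Y$ whose first steps differ. Their vectors are distinct by Lemma \ref{probe}, which means that $(\lambda',\xi')\in\Sigma_1(Y)$. By Lemma \ref{ties}, the exceptional parameters in $\mathcal V$ have dimension at most $\dim J+N-1+\varepsilon$.

Countably many such neighborhoods cover the complement of $\Sigma_k(X)$. Together with (\ref{many}), this proves the theorem. \qed

\bigskip

\noindent\textbf{Proof of Corollary \ref{cor}:}
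We take $\mathcal D=\mathcal B$, and test prevalence with the normalized Lebesgue measure on the unit ball of $E$.

\medskip

Proof of 1.: The set is open by Lemma \ref{finite}. For $J=\{\lambda\}$, Theorem \ref{general} shows that its complement meets each $A_0+E$ in a set of dimension less than $N$.

\medskip

Proof of 2.: Fix $J$ and $s>0$, and take $\varepsilon<\min\{s,1\}$. Let $J_A$ be the set of $\lambda\in J$ for which $K(\lambda,A)$ is infinite. The set $\{(\lambda,A):\lambda\in J_A\}$ is closed. So the $s$-dimensional Hausdorff content of $J_A$ is upper semicontinuous in $A$, and $\{A:\mathcal H^s(J_A)=0\}$ is a Borel set.

A subset of $\mathbb R\times\mathbb R^N$ with zero $\mathcal H^{N+s}$ measure has $\mathcal H^s$-null sections over almost every point of $\mathbb R^N$ (see Theorem 7.7 in \cite{Ma}). By Theorem \ref{general}, $\mathcal H^s(J_{A_0+\xi})=0$ for almost every $\xi\in E$. Hence the Borel set above is prevalent. Now intersect over sequences $s\to0$ and $J\uparrow(0,1)$.

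\medskip

Proof of 3.: Fix $J$ and $\varepsilon$, and choose $k$, $n$, $M$ by (\ref{choice}). The potentials for which (\ref{few}), with $\eta=0$, fails for some $\lambda\in J$ form a closed set, by (\ref{separated}). If $A_0+\xi$ is in this set, then $\xi$ lies in the projection of $\Sigma_k(X)$ to $E$. This projection is Lebesgue null by (\ref{many}). For all other potentials, Lemma \ref{dimension} gives $\dim_BK(\lambda,A)\le\alpha\varepsilon$ for every $\lambda\in J$. Intersect over sequences $\varepsilon\to0$ and $J\uparrow(0,1)$. \qed

\section{The boundary of the attractor}

We return to $T(x)=\ell x$ (mod 1), for which $\theta=1/\ell$ and $\rho=1/(2\ell)$. Put $\tau_i(x)=(x+i)/\ell$ for $0\le i<\ell$. For $x\in\mathbb R$ and $a\in\{0,\dots,\ell-1\}^{\mathbb N}$, let $\gamma(x,a)$ be the path with terms
$$x_j(x,a)=\tau_{a_j}\circ\dots\circ\tau_{a_1}(x)\pmod 1.$$
For each $x$, the map $a\mapsto\gamma(x,a)$ is a bijection onto the paths from $x$. If $A\in C^r(S^1)$, then $S_A(x,a)=S_{\lambda,A}(\gamma(x,a))$ is a $C^r$ function of $x$. Its restriction to $[0,1]$ depends continuously on $A$ in the $C^1$ topology.

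\bigskip

\noindent\textbf{Proof of Theorem \ref{main}:}
Apply Theorem \ref{general} with $\alpha=1$, $J=\{\lambda\}$ and $\mathcal D$ the space of trigonometric polynomials. Fix $A_0\in C^r(S^1)$. For almost every $\xi\in E$, the set $K(\lambda,A_0+\xi)$ is finite.

Given $a\ne a'$, let
$$G(x,\xi)=S_{A_0+\xi}(x,a)-S_{A_0+\xi}(x,a').$$
This is a $C^1$ function on $\mathbb R\times E$. Let $i$ be the first index with $a_i\ne a_i'$. The gradient of $G$ in $\xi$ is $\lambda^{i-1}$ times the difference between the vectors of two paths from one point whose first steps differ. It is nonzero by Lemma \ref{probe}. So the zero set of $G$ is a $C^1$ manifold of dimension $N$.

The critical points of the projection of this manifold to $E$ are the points where $\partial_xG=0$. By Sard's theorem for $C^1$ maps between manifolds of equal dimension, for almost every $\xi$ all zeros of $G(\cdot,\xi)$ are simple. There are only countably many eventually periodic sequences. Therefore, for almost every $\xi$, the potential $A=A_0+\xi$ satisfies:
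\begin{itemize}
\item[(i)] $K=K(\lambda,A)$ is finite;
\item[(ii)] $S_A(\cdot,a)-S_A(\cdot,a')$ has only simple zeros whenever $a\ne a'$ are eventually periodic.
\end{itemize}
It remains to show that the conclusion of the theorem holds on a $C^1$ neighborhood of any such $A$. The interior of the set of potentials satisfying that conclusion is then prevalent, and hence dense.

Take $m$ and $\mathcal U$ from Lemma \ref{finite}. Let $\mathcal A$ be the set of sequences $a$ such that $\gamma(x,a)$ is a realizer for some $x\in[0,1]$ and some $(\lambda,A')\in\mathcal U$. For $a\in\mathcal A$ there is $z\in K$ with
$$d\big(x_{m+j}(0,a),\sigma^jz\big)\le\ell^{-j}\rho+\ell^{-m-j}\qquad\text{for all }j\ge0.$$
The right side is at most $\rho/2$ for $j\ge j_0$, where $j_0$ does not depend on $a$. Distinct preimages of a point are more than $\rho$ apart. So $z$ and $a_1,\dots,a_{m+j_0}$ determine $a$, and $\mathcal A$ is finite.

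The tail of a realizer is a realizer, and each $\tau_i$ maps $[0,1]$ into itself. Thus $\mathcal A$ is invariant under the shift. Being finite, it consists of eventually periodic sequences.

For $A'$ close to $A$ in $C^1$ we have
$$b_{\lambda,A'}(x)=\max_{a\in\mathcal A}S_{A'}(x,a),\qquad x\in[0,1].$$
By (ii), and because $\mathcal A$ is finite, the differences of these functions still have only simple zeros in $[0,1]$. These finitely many zeros cut $[0,1]$ into intervals. On each interval, $b_{\lambda,A'}=S_{A'}(\cdot,a)$ for a single $a\in\mathcal A$. The paths $\gamma(x,a)$ over that interval are realizers, and they are asymptotic to each other. By Remark 1, this $C^r$ piece of the graph lies in the unstable manifold of one periodic orbit. \qed

\bigskip

The argument also applies when the fiber maps are not affine.

\begin{theorem}\label{nonlinear}
Let $T$ be expanding, and let $E$ be the space in the proof of Theorem \ref{general}. Suppose that $f:X\times\mathbb R\to\mathbb R$ is $\alpha$-H\"older in the first variable, uniformly for $s$ in bounded sets. Suppose also that $\partial_sf$ is continuous, with values in $J$. Then, for all $\xi\in E$ outside a closed set of Hausdorff dimension at most $\dim E-1+\varepsilon$, the upper boundary of the attractor of
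$$(y,s)\mapsto\big(Ty,\,f(y,s)+\xi(y)\big)$$
lies in the unstable manifolds of finitely many periodic orbits.
\end{theorem}

\begin{proof}
The maps $f_y(s)=f(y,s)+\xi(y)$ are strictly increasing $\lambda_+$-contractions. For $\xi$ in a bounded set, they preserve a common compact interval containing $0$. Define
$$S_\xi(\gamma)=\lim_{j\to\infty}f_{x_1}\circ\dots\circ f_{x_j}(0),\qquad b(x)=\max_{x_0=x}S_\xi(\gamma).$$
The graph of $b$ is the upper boundary, and $b(x)=\max_{Ty=x}f_y(b(y))$. Put $R(y)=b(Ty)-f_y(b(y))$ and $\gamma^{(j)}=(x_j,x_{j+1},\dots)$.

The bounded numbers $D_j=b(x_j)-S_\xi(\gamma^{(j)})\ge0$ satisfy $D_{j-1}=R(x_j)+c_jD_j$ for some $c_j\in J$. So the realizers are again the paths along which $R$ vanishes. Moving paths by (E2), we see that $b$ is $\alpha$-H\"older, locally uniformly in $\xi$. The mean value theorem gives
$$S_{\xi+h}(\gamma)-S_\xi(\gamma)=\langle v^{\gamma,l},h\rangle,\qquad l_i=\partial_sf(x_i,s_i),$$
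where $s_i$ lies between $S_\xi(\gamma^{(i)})$ and $S_{\xi+h}(\gamma^{(i)})$. In particular, $R$ depends continuously on $\xi$. Lemma \ref{finite} and Remark 1 use only these properties, so they remain valid with $\xi$ as the parameter.

Define $\Sigma_k(Y)\subset E$ as before, using the vectors $v^{\gamma,l}$ with $l_i=\partial_sf(x_i,S_\xi(\gamma^{(i)}))$. In the proof of Lemma \ref{ties}, the inequalities (\ref{test}) now hold with the vectors given by the mean value formula. These tend to $v_i^*$ and $v_j^*$ as $t,t'\to t^*$, so they are within $c/4$ of them on a small neighborhood. Thus (\ref{rigid}) holds with $\Delta=d(x,x')^\alpha$, and
$$\dim_H\Sigma_k(Y)\le N-k+\frac{\dim_BY}{\alpha}.$$
Lemma \ref{probe} covers all sequences $l\in J^{\mathbb N}$. The proof of Theorem \ref{general}, with the parameter $\lambda$ omitted, therefore applies unchanged.
\end{proof}

The following example shows that some potentials must be excluded, and that the number of periodic orbits has no universal bound.

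\begin{example}\label{ex}
Let $T(x)=\ell x$ (mod 1) and fix $\lambda$. Let $Y\subset S^1$ be compact and nonempty, with $T(Y)=Y$. Take a $C^\infty$ potential $A\le0$ which vanishes exactly on $Y$. Then $b\le0$, and $b=0$ on $Y$. The realizers from a point of $Y$ are exactly the paths which stay in $Y$.

Suppose first that $Y$ is an infinite minimal set. For $x\in Y$, any bounded backward orbit of the boundary point $(x,0)$ projects to a path in $Y$. So this point lies in the unstable manifold of no periodic orbit.

Suppose now that $Y$ is a finite union of periodic orbits. If $Tw\in Y$ and $w\notin Y$, then $R(w)\ge-A(w)>0$. This strict inequality persists for every $A'$ uniformly close to $A$. The only remaining preimage of each point of $Y$ must then be a zero of $R'$. Hence $Y\subset K(\lambda,A')$ for an open set of potentials.

By Corollary \ref{cor}, we can therefore find two smooth potentials whose sets $K$ are finite and different. Take $A_0=0$, $J=\{\lambda\}$ and a space $E$ containing both. By Lemma \ref{finite}, $K$ is locally constant outside the exceptional set. So the exceptional set disconnects $E$, and its dimension is at least $\dim E-1$. The bound in Theorem \ref{general} is thus optimal up to $\varepsilon$.
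\end{example}

\end{document}
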